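\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Ha{\mathcal{H}^{d-1}}
\def\BB{\mathbb{B}}
\def\Sph{\mathbb{S}^{d-1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\INt}{\operatorname{int}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bd}{\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[On surface measures of parallel sets]{On surface measures of parallel sets.\\ One-sided limits and optimal stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rataj and Winter showed that the surface measure of the $r$-parallel set of a compact set $A\subset\R^d$ is weakly continuous in $r$ wherever the parallel volume is differentiable. We determine both one-sided limits at every radius and the optimal modulus of continuity. The set $A$ may vary together with $r$, and the ball may be replaced by any convex body $K$ with interior points. For the ball, the error is linear in the Hausdorff distance, apart from an increment of the total surface area. In general it is governed by the modulus of convexity of the support function of $K$. Continuity with respect to the set holds at all differentiability points if and only if $K$ is smooth.
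\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, let $\BB$ be the closed Euclidean unit ball in $\R^d$, and let $K$ be a convex body with $\rho\BB\subset K\subset R\BB$, where $0<\rho\leq R$. The \emph{open parallel sets} of a nonempty compact set $A\subset\R^d$ with respect to $K$ are
\[
A_r:=A+r\INt K,\qquad r>0.
\]
We denote their volume, surface measure and surface area by
\[
V_A(r):=\lambda_d(A_r),\qquad S_A(r,\cdot):=\Ha(\bd A_r\cap\cdot),\qquad S_A(r):=S_A(r,\R^d).
\]
In the Euclidean case $K=\BB$, the work of Kneser \cite{Kn51} and Stach\'o \cite{St76} shows that $V_A$ has one-sided derivatives everywhere, which agree outside a countable set. The main result of Rataj and Winter \cite[Theorem~1.1]{RW25} states that, for $K=\BB$,
\begin{equation}\label{eq:RW}
S_A(r,\cdot)\to S_A(r_0,\cdot)\text{ weakly as }r\to r_0,\quad\text{if }V_A'(r_0)\text{ exists}.
\end{equation}
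It localizes a result of \cite{RW10} on the total area. Its proof uses a compactness argument and gives no rate.

Much is known about the derivatives of the volume. Global and local formulas were found in \cite{HLW04,Wi19} for the ball and by Hug and Santilli \cite{HS22} for uniformly convex $C^2$ norms. Chambolle, Lussardi and Villa \cite{CLV21} computed both one-sided derivatives of $V_A$ for arbitrary $K$.

The dependence on the set $A$ has been studied for $K=\BB$. Convergence of the total areas at differentiability points goes back to \cite{St76}. Chazal, Cohen-Steiner, Lieutier and Thibert \cite{CCLT09} proved that a perturbation of size $\eps$ in the Hausdorff metric changes the curvature measures of $A_r$, the surface measure among them, by $O(\sqrt\eps)$. They assume positive $\mu$-reach, which excludes critical points of the distance function. The same rate holds for the boundary measures of arbitrary compact sets, which are projections of the parallel volume onto the set \cite{CCM10}. A linear rate for total intrinsic volumes is obtained in \cite{CC24}, under regularity assumptions and with an estimator built from persistent homology.

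Our aim is an optimal quantitative form of \eqref{eq:RW} that holds for every $K$, every $A$ and every $r_0$, and in which the set varies as well as the radius. We use the bounded Lipschitz norm
\[
\|\mu\|:=\sup\Big\{\int f\,d\mu:\ |f|\leq1,\ \Lip f\leq1\Big\},
\]
which metrizes weak convergence of finite measures, and the metric
\[
d_K(A,B):=\min\{t\geq0:\ A\subset B+tK,\ B\subset A+tK\},
\]
which is equivalent to the Hausdorff metric. With $h=h_K$ denoting the support function of $K$, put
\[
\omega_K(\eps):=\max\{|p-q|^2:\ p,q\in\Sph,\ h(p)+h(q)-h(p+q)\leq\eps\}.
\]
For the ball, $\omega_\BB(\eps)\leq4\eps$. In general, $\omega_K(\eps)\to0$ as $\eps\to0$ if and only if $K$ is \emph{smooth}, that is, has only one outer unit normal at each boundary point.

\begin{thm}\label{thm:main}
Let $0<r_1<r_2$ and $D>0$. There is a constant $C$, depending only on $d,\rho,R,r_1,r_2,D$, with the following property. If $A,B\subset\R^d$ are nonempty and compact, $\diam A\leq D$, $r_0\in[r_1,r_2]$ and $d_K(A,B)+|r-r_0|\leq\eps\leq r_1/2$, then
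\begin{equation}\label{eq:main}
\|S_B(r,\cdot)-S_A(r_0,\cdot)\|\leq S_A(r_0-\eps)-S_A(r_0+\eps)+C\,\omega_K(\eps).
\end{equation}
If $B=A$, or if $K=\BB$, then $\omega_K(\eps)$ can be replaced by $\eps$.
\end{thm}

The right-hand side involves only the \emph{total} surface area of the parallel sets of $A$. Its behaviour as $\eps\to0$ is described by our second result. Let $\bd^*$ denote the reduced boundary, and set
\[
S_A^+(r,\cdot):=\Ha(\bd^*A_r\cap\cdot),\qquad
S_A^-(r,\cdot):=S_A^+(r,\cdot)+2\Ha((\bd A_r\setminus\bd^*A_r)\cap\cdot).
\]

\begin{thm}\label{thm:limits}
For every nonempty compact $A\subset\R^d$ and every $r_0>0$, the measures $S_A(r,\cdot)$ converge weakly to $S_A^+(r_0,\cdot)$ as $r\downarrow r_0$, and to $S_A^-(r_0,\cdot)$ as $r\uparrow r_0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $r\mapsto S_A(r,\cdot)$ is weakly continuous at $r_0$;
\item[(b)] $r\mapsto S_A(r)$ is continuous at $r_0$;
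\item[(c)] $V_A$ is differentiable at $r_0$;
\item[(d)] $\Ha(\bd A_{r_0}\setminus\bd^*A_{r_0})=0$.
\end{enumerate}
\end{thm}

Thus \eqref{eq:RW} and its converse hold for every $K$. The equivalence of (c) and (d) is due to \cite{CLV21}; compare also \cite{HS22,RW25}. For the norms treated in \cite{HLW04,HS22}, one-sided limits could also be extracted from the Steiner-type formulas proved there. These formulas do not cover general $K$, where nearest points need not be almost everywhere unique and need not determine the normal. We use instead a Kneser inequality for surface measures (Proposition~\ref{prop:kneser}). It also shows that the distributions of the normals converge in total variation (Theorem~\ref{thm:normals}).

The function $S_A$ has locally bounded variation, see \eqref{eq:radial}. Hence, for every compact $A$, the right-hand side of \eqref{eq:main} is $O(\omega_K(\eps))$ at almost every $r_0$. Integrating \eqref{eq:main} gives
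\begin{equation}\label{eq:int}
\int_{r_1}^{r_2}\|S_B(r,\cdot)-S_A(r,\cdot)\|\,dr\leq C\,\omega_K(\eps)\qquad\text{if }d_K(A,B)\leq\eps\leq r_1/2.
\end{equation}
(In both statements we use $\eps\leq C\omega_K(\eps)$, see Lemma~\ref{lem:summand}.) In the Euclidean case these rates are linear, and no condition on critical points is needed.

Neither term in \eqref{eq:main} can be improved by more than a constant factor. For $B=A$ and one of the radii $r=r_0\pm\eps$, the left-hand side is at least $\frac12|S_A(r_0-\eps)-S_A(r_0+\eps)|$. For the term $\omega_K(\eps)$, and for \eqref{eq:int}, optimality follows from part (i) of the next statement, because $S_A$ is increasing when $A$ is convex.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Let $r_2>0$. There are $c,\eps_0,D>0$, depending only on $d,\rho,R,r_2$, such that for each $\eps\in(0,\eps_0]$ one can find a convex body $A$ with $\diam A\leq D$ and a compact set $B$ with $d_K(A,B)\leq\eps$ satisfying
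\[
\|S_B(r,\cdot)-S_A(r,\cdot)\|\geq c\,\omega_K(\eps),\qquad 0<r\leq r_2.
\]
\item[(ii)] If $K$ is smooth, then $(B,r)\mapsto S_B(r,\cdot)$ is weakly continuous at $(A,r_0)$ if and only if $V_A'(r_0)$ exists. If $K$ is not smooth, then for each $r_0>0$ the map $B\mapsto S_B(r_0,\cdot)$ is discontinuous at some convex body $A$, although $V_A$ is a polynomial.
\end{enumerate}
\end{thm}

Section~\ref{s:boundary} describes the boundaries of parallel sets. Theorems~\ref{thm:limits}, \ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{s:limits}, \ref{s:main} and~\ref{s:sharp}, respectively. We do not address the other question studied in \cite{RW25}, namely which sets of non-differentiability points can occur.

\section{One-sided and two-sided boundary points}\label{s:boundary}

The material of this section is essentially known; see \cite{CLV21} and, for outer Minkowski contents, \cite{ACV08,CLL14}. We include proofs because we need a version that keeps track of the two sides of the boundary.

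Fix a nonempty compact set $A$. Let $\gamma(x):=\min\{t\geq0:x\in tK\}$ and
\[
\delta(x):=\min_{a\in A}\gamma(x-a),\qquad \Sigma(x):=\{a\in A:\gamma(x-a)=\delta(x)\}.
\]
Then $A_r=\{\delta<r\}$, $\delta(x)\leq\delta(y)+\gamma(x-y)$, and $\Sigma$ has a closed graph. If $a\in\Sigma(x)$, $0<\beta<1$ and $y=a+\beta(x-a)$, the triangle inequality for $\gamma$ gives
\begin{equation}\label{eq:ray}
\delta(y)=\beta\delta(x),\qquad\gamma(x-y)=\delta(x)-\delta(y),\qquad a\in\Sigma(y)\subset\Sigma(x).
\end{equation}
In particular, $\bd A_r=\{\delta=r\}$.

We call $x\in\bd A_r$ \emph{flat} if, for some $u\in\Sph$,
\begin{equation}\label{eq:flat}
\lim_{t\downarrow0}t^{-1}\dist(x+tz,\bd A_r)=|z\cdot u|\qquad\text{for all }z\in\R^d,
\end{equation}
where $\dist$ is the Euclidean distance. The convergence is then locally uniform in $z$. So for $\eta\in(0,1)$ and sufficiently small $t$, the truncated cone $\{x+z:|z|<t,\ z\cdot u<-\eta|z|\}$ misses $\bd A_r$. These cones are connected and overlap, so they all lie in $A_r$ or all lie outside $A_r$. In the first case we call $u$ an \emph{outer normal} at $x$. The same definition applies to $-u$. From \eqref{eq:flat} we get:
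\begin{equation}\label{eq:noball}
\begin{gathered}
\text{if, for some $t_n\downarrow0$, all sets $(A_r-x)/t_n$ contain}\\
\text{a fixed ball with centre $z$, then $z\cdot u\neq0$.}
\end{gathered}
\end{equation}
For $a\in\Sigma(x)$, the convex set $a+r\INt K\subset A_r$ has $x$ on its boundary. Thus \eqref{eq:noball} applies to $z=a-x$, and
\begin{equation}\label{eq:trans}
(x-a)\cdot u\neq0,\qquad a\in\Sigma(x).
\end{equation}
As the open segment from $x$ to $a$ lies in $A_r$, at least one of $\pm u$ is an outer normal. We call $x$ \emph{one-sided} or \emph{two-sided} according to the number of its outer normals.

\begin{lem}\label{lem:flat}
We have $\Ha(\bd A_r)<\infty$, and $\Ha$-almost every point of $\bd A_r$ is flat. Up to an $\Ha$-null set, $\bd^*A_r$ is the set of one-sided points, and the outer normal there is the measure-theoretic one.
\end{lem}

\begin{proof}
Write $A$ as a finite union of nonempty compact sets $A^i$, each contained in a ball $c_i+\frac{r\rho}2\BB$. All the bodies $a+rK$, $a\in A^i$, contain this ball. Their radial functions with respect to $c_i$ are therefore uniformly Lipschitz, and so is the supremum of these functions. Hence $M_i:=\bd(A^i)_r$ is a compact Lipschitz hypersurface, and $\bd A_r\subset M:=\bigcup_iM_i$.

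At almost every $x\in\bd A_r$, each $M_i$ containing $x$ has a tangent hyperplane, $x$ is a density point of $\bd A_r\cap M_i$ in such an $M_i$, and $M$ has an approximate tangent hyperplane $u^\perp$ (see \cite[Theorem~2.83]{AFP}). These hyperplanes must coincide. So all limit points of $(\bd A_r-x)/t$ as $t\downarrow0$ lie in $u^\perp$, and by the density property every point of $u^\perp$ is a limit. This is \eqref{eq:flat}.

The blow-up of $A_r$ is a half-space at one-sided points and all of $\R^d$, up to a null set, at two-sided points. The last assertion now follows from the theorems of De Giorgi and Federer \cite[3.59, 3.61, 3.62]{AFP}.
\end{proof}

Let $N_r$ be the Borel set of all pairs $(x,u)$ such that $x\in\bd A_r$ is flat and $u$ is an outer normal at $x$. Define a measure on $\R^d\times\Sph$ by
\[
\Theta_r^-(E):=\int_{\bd A_r}\#\{u:(x,u)\in N_r\cap E\}\,\Ha(dx),
\]
and let $\Theta_r^+\leq\Theta_r^-$ be its restriction to the pairs with one-sided $x$. The first marginal of $\Theta_r^\pm$ is $S_A^\pm(r,\cdot)$, and
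\begin{equation}\label{eq:mean}
S_A(r,\cdot)=\tfrac12\big(S_A^+(r,\cdot)+S_A^-(r,\cdot)\big).
\end{equation}
In integrals with respect to $\Theta_r^\pm$, the letter $h$ stands for $(x,u)\mapsto h(u)$. We put
\[
\mu_r^\pm:=\int_{\,\cdot\,\times\Sph}h\,d\Theta_r^\pm,\qquad m^\pm(r):=\mu_r^\pm(\R^d),\qquad I_{r,t}:=A_r\cap(\bd A_r-tK).
\]

\begin{lem}\label{lem:layer}
\begin{enumerate}
\item[(a)] As $t\downarrow0$, we have the weak convergences
\[
t^{-1}\lambda_d((A_{r+t}\setminus A_r)\cap\cdot)\to\mu_r^+,\qquad t^{-1}\lambda_d(I_{r,t}\cap\cdot)\to\mu_r^-.
\]
\item[(b)] Let $E\subset N_r$ and $L_t\subset I_{r,t}$ be Borel sets. Suppose that, whenever $(x,u)\in E$ and $-h(u)<z\cdot u<0$, we have $x+tz\in L_t$ for all small $t$. Then $\liminf_{t\downarrow0}t^{-1}\lambda_d(L_t)\geq\int_Eh\,d\Theta_r^-$. The hypothesis is satisfied by $L_t=I_{r,t}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma:=\Ha(M\cap\cdot)$, with $M$ as in the previous proof. For Borel sets $L_t\subset\bd A_r+Rt\BB$ and bounded continuous $f\geq0$, Fubini's theorem gives $t^{-1}\int_{L_t}f\,d\lambda_d=\int g_t\,d\sigma$, where
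\[
g_t(x):=\int_{2R\BB}(f1_{L_t})(x+tz)\,\frac{t^{d-1}}{\sigma(x+tz+2Rt\BB)}\,dz.
\]
If $x+tz\in L_t$, the ball in the denominator contains a ball of radius $Rt$ centred on $M$. So the integrand is uniformly bounded for small $t$. If $x\notin\bd A_r$, then $g_t(x)=0$ for small $t$.

At almost every $x\in\bd A_r$, the blow-ups of $\sigma$ converge to $\Ha(u^\perp\cap\cdot)$. For $|z|<2R$ the fraction then tends to the reciprocal of $\Ha(u^\perp\cap(z+2R\BB))=\Ha((z+u^\perp)\cap2R\BB)$. Consequently, if $1_{L_t}(x+tz)\to1$ for all $z$ in a slab parallel to $u^\perp$ and contained in $\{|z\cdot u|\leq R\}$, this slab contributes $f(x)$ times its width to the limit of $g_t(x)$.

By \eqref{eq:flat}, $x+tz\in\bd A_r-tK$ holds for small $t$ if $z+\INt K$ meets $u^\perp$, and it fails for small $t$ if $z+K$ misses $u^\perp$. Hence $1_{I_{r,t}}(x+tz)$ tends to $1$ on the slab $\{-h(u)<z\cdot u<0\}$, for each outer normal $u$, and to $0$ almost everywhere else. In the same way, for $A_{r+t}\setminus A_r=(\bd A_r+t\INt K)\setminus A_r$ we obtain the slab $\{0<z\cdot u<h(u)\}$ at one-sided points and a null set at two-sided points. Now (a) follows by dominated convergence and (b) by Fatou's lemma.
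\end{proof}

\section{One-sided limits of the surface measures}\label{s:limits}

For $0<\beta<1$ and $F\subset\R^d$ let
\[
T_\beta F:=\{a+\beta(x-a):\ x\in F,\ a\in\Sigma(x)\}.
\]
The next lemma is Kneser's argument \cite{Kn51}, see also \cite{St76}.

\begin{lem}\label{lem:contr}
If $F,F'$ are Borel sets with $T_\beta F\subset F'$, then $\lambda_d(F')\geq\beta^d\lambda_d(F)$.
\end{lem}

\begin{proof}
By regularity of $\lambda_d$ we may assume that $F$ is compact and $F'$ is open. First let $A=\{a_1,\dots,a_n\}$, and let $Z_i$ be the set of all $x$ for which $i$ is the least index with $a_i\in\Sigma(x)$. By \eqref{eq:ray}, the homothety with centre $a_i$ and ratio $\beta$ maps $F\cap Z_i$ into $F'\cap Z_i$. Summation over $i$ gives the claim.

In general, approximate $A$ by finite sets $A^n$ in the Hausdorff metric. If $x_n\to x$ and $a_n$ is a nearest point to $x_n$ in $A^n$, then all limit points of $(a_n)$ belong to $\Sigma(x)$. So for large $n$ the set $T_\beta F$ formed with $A^n$ is also contained in $F'$.
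\end{proof}

We now transfer this inequality to the boundaries, at all radii and with the normals preserved.

\begin{prop}\label{prop:kneser}
Let $0<s<r$, and let $f,g\geq0$ be Borel functions on $\R^d\times\Sph$ with $f(y+k,u)\leq g(y,u)$ for all $y$, $u$ and $k\in(r-s)K$. Then
\[
r^{1-d}\int f\,d\Theta_r^-\leq s^{1-d}\int g\,d\Theta_s^+.
\]
\end{prop}

\begin{proof}
Put $\beta:=s/r$. For compact $E\subset N_r$ consider the compact set
\[
E':=\{(a+\beta(x-a),u):\ (x,u)\in E,\ a\in\Sigma(x),\ (x-a)\cdot u\geq0\}
\]
and its projection $Y\subset\bd A_s$ to the first factor. We will show that
\begin{equation}\label{eq:hall}
\beta^{d-1}\int_Eh\,d\Theta_r^-\leq\mu_s^-(Y)=\int_{E'}h\,d\Theta_s^+.
\end{equation}
This suffices. Indeed, $E\subset\{f/h>\xi\}$ implies $E'\subset\{g/h>\xi\}$, so we can take the supremum over such $E$ and integrate over $\xi>0$.

To prove the equality in \eqref{eq:hall}, let $(y,u)\in E'$ arise from $x$ and $a$. Suppose that $y$ is a flat point of $\bd A_s$ with an outer normal $v$. Since $A_s+(x-y)\subset A_r$, property \eqref{eq:noball} at $x$ shows that the half-space $\{z\cdot v<0\}$ misses $u^\perp$. Thus $v=\pm u$. The segment $[y,x]$ lies outside $A_s$, so $(x-y)\cdot v\geq0$, while $(x-y)\cdot u>0$ by \eqref{eq:trans}. Hence $v=u$. So every flat point $y\in Y$ is one-sided, and the pair formed by $y$ and its outer normal lies in $E'$. This gives the equality.

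For the inequality, let $W$ be a compact neighbourhood of $Y$ and put
\[
L_t:=\{w\in I_{r,t}:\ T_\beta\{w\}\subset\INt W\}.
\]
This set is relatively open in $I_{r,t}$. We claim that it satisfies the hypothesis of Lemma~\ref{lem:layer}(b). Otherwise there are $(x,u)\in E$, a point $z$ with $-h(u)<z\cdot u<0$, numbers $t_n\downarrow0$ with $w_n:=x+t_nz\in I_{r,t_n}$, and points $a_n\in\Sigma(w_n)$ with $a_n+\beta(w_n-a_n)\notin\INt W$. We may assume that $a_n\to a\in\Sigma(x)$. Then $a+\beta(x-a)\notin Y$, so $(a-x)\cdot u>0$. Choose $\ell>0$ such that $z':=z+\ell(a-x)\in u^\perp$. For large $n$, the convex set $a_n+r\INt K\subset A_r$ contains both $w_n$ and $a+\frac{r\rho}2\BB$. Taking convex combinations with weight $\ell t_n$, we get
\[
(A_r-x)/t_n\supset z+\ell(a-w_n)+\tfrac{\ell r\rho}2\BB.
\]
The centres of these balls tend to $z'$. This contradicts \eqref{eq:noball} and proves the claim.

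Let $t<r-s$, $w\in L_t$ and $y\in T_\beta\{w\}$. Then $r-t\leq\delta(w)<r$, so $s-\beta t\leq\delta(y)<s$. By \eqref{eq:ray}, the segment $[y,w]$ contains a point $y'\in\bd A_s$ with $\gamma(y'-y)\leq\beta t$. Thus $T_\beta L_t\subset W\cap I_{s,\beta t}$, and Lemmas~\ref{lem:layer} and~\ref{lem:contr} yield
\[
\beta^d\int_Eh\,d\Theta_r^-\leq\limsup_{t\downarrow0}t^{-1}\lambda_d(W\cap I_{s,\beta t})\leq\beta\,\mu_s^-(W).
\]
Letting $W$ decrease to $Y$, we obtain \eqref{eq:hall}.
\end{proof}

The choice $f=g=h$ gives
\begin{equation}\label{eq:mono}
r^{1-d}m^+(r)\leq r^{1-d}m^-(r)\leq s^{1-d}m^+(s),\qquad 0<s<r.
\end{equation}
So $m^+$ and $m^-$ are locally bounded and have common one-sided limits, which we denote by $m(r\pm)$. The next lemma recovers the derivative formulas of \cite{CLV21}.

\begin{lem}\label{lem:deriv}
For every $r>0$ we have $(V_A)'_\pm(r)=m(r\pm)=m^\pm(r)$.
\end{lem}

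\begin{proof}
For bounded continuous $f$, the function $r\mapsto\int_{A_r}f\,d\lambda_d$ is continuous, since $\lambda_d(\bd A_r)=0$. By Lemma~\ref{lem:layer} it has everywhere the locally bounded right derivative $\int f\,d\mu_r^+$. Hence it is locally Lipschitz, and
\begin{equation}\label{eq:coarea}
\lambda_d((A_r\setminus A_s)\cap\cdot)=\int_s^r\mu_t^+\,dt,\qquad0<s<r.
\end{equation}
It follows that $(V_A)'_\pm(r)=m(r\pm)$ and $(V_A)'_+(r)=m^+(r)$. By \eqref{eq:mono}, $m(r-)\geq m^-(r)$.

For the reverse inequality, let $0<r-t<s<r$ and let $U$ be a compact neighbourhood of $\bd A_r$. If $r'<r$ is close to $r$, then $\bd A_{r'}\subset U$. Apply Proposition~\ref{prop:kneser} to the radii $s<r'$ and the functions $1_U(x)h(u)$ and $1_{U-tK}(x)h(u)$. Letting first $r'\uparrow r$ and then $U\downarrow\bd A_r$, we find
\[
(1-t/r)^{d-1}m(r-)\leq\mu_s^+(\bd A_r-tK)=\mu_s^+(I_{r,t}).
\]
By \eqref{eq:coarea}, the mean of the right-hand side over $s\in(r-t,r)$ is at most $t^{-1}\lambda_d(I_{r,t})$. This tends to $m^-(r)$ as $t\downarrow0$.
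\end{proof}

For a signed measure $\Theta$ on $\R^d\times\Sph$, let $\|\Theta\|_*$ be the supremum of $\int f\,d\Theta$ over all Borel functions with $|f|\leq1$ that are $1$-Lipschitz in $x$. No continuity in $u$ is required, so this norm dominates the total variation of the second marginal.

\begin{thm}\label{thm:normals}
Let $r_0>0$. In the norm $\|\cdot\|_*$, both $\Theta_r^+$ and $\Theta_r^-$ converge to $\Theta_{r_0}^+$ as $r\downarrow r_0$, and to $\Theta_{r_0}^-$ as $r\uparrow r_0$.
\end{thm}

\begin{proof}
Let $s<r$ and $q:=(r/s)^{d-1}$. Let $\Theta_s,\Theta_r$ be any measures with $\Theta_s^+\leq\Theta_s\leq\Theta_s^-$ and $\Theta_r^+\leq\Theta_r\leq\Theta_r^-$, and let $w\geq1$ be a continuous function of $u$ alone. For $f$ as in the definition of $\|\cdot\|_*$, Proposition~\ref{prop:kneser} gives
\[
\int(w+f)\,d\Theta_r\leq q\int\big(w+f+R(r-s)\big)\,d\Theta_s.
\]
Therefore
\begin{equation}\label{eq:osc}
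\|\Theta_r-\Theta_s\|_*\leq\int w\,d\Theta_s-\int w\,d\Theta_r+\big(2(q-1)+qR(r-s)\big)\int w\,d\Theta_s.
\end{equation}
Take $w=h/\rho$. By Lemma~\ref{lem:deriv}, the right-hand side tends to $0$ if $\Theta_s=\Theta_{r_0}^+$ and $r\downarrow s=r_0$, and also if $\Theta_r=\Theta_{r_0}^-$ and $s\uparrow r=r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
The limits follow from Theorem~\ref{thm:normals} and \eqref{eq:mean}. They show that (a), (b) and (d) are equivalent. By Lemma~\ref{lem:deriv}, $(V_A)'_-(r_0)-(V_A)'_+(r_0)$ is the $\Ha$-integral of $h(u)+h(-u)>0$ over the two-sided points of $\bd A_{r_0}$. So (c) and (d) are equivalent.
\end{proof}

\begin{rem}
Within a bounded region and for bounded $r$, the parallel sets of a closed set depend only on a compact part of it. Hence the two limit relations in Theorem~\ref{thm:limits} hold for all nonempty closed sets in the sense of vague convergence.
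\end{rem}

\section{Proof of the main result}\label{s:main}

In this section $C$ denotes constants that depend only on $d,\rho,R,r_1,r_2,D$. Put $J:=[r_1/4,2r_2]$ and $D':=D+Rr_1$. By \eqref{eq:mono} and \eqref{eq:coarea}, $V_A(r)\geq rm^-(r)/d$. So if $\diam A\leq D'$, then
\begin{equation}\label{eq:bound}
\rho\,S_A^-(r,\R^d)\leq m^-(r)\leq C,\qquad r\in J.
\end{equation}
In particular, $V_A$ is $C$-Lipschitz on $J$. Inequality \eqref{eq:osc}, used with $w=1$ and the means of $\Theta^+$ and $\Theta^-$, gives
\begin{equation}\label{eq:radial}
\|S_A(r,\cdot)-S_A(s,\cdot)\|\leq S_A(s)-S_A(r)+C(r-s),\qquad s,r\in J,\ s<r.
\end{equation}
Thus $S_A(r)-Cr$ is nonincreasing on $J$, and Theorem~\ref{thm:main} for $B=A$ follows, with $\eps$ in place of $\omega_K(\eps)$.

To compare different sets, we show that a parallel set almost minimizes the perimeter among its subsets. Deriving convergence of perimeters from one-sided minimality is a familiar idea in mean convex curvature flow, see e.g.\ \cite{DL20}. For a bounded set $G$ of finite perimeter with outer normal $\nu_G$, a convex body $L$ and a continuous function $f\geq0$, write
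\[
P_L(G,f):=\int_{\bd^*G}f\,h_L(\nu_G)\,d\Ha.
\]
We omit $L$ if $L=\BB$, and we omit $f$ if $f=1$.

\begin{lem}\label{lem:inward}
If $G\subset A_r$ has finite perimeter and $f\geq0$ is bounded and Lipschitz, then
\[
P_K(A_r,f)\leq P_K(G,f)+\Big(\frac dr\sup f+R\Lip f\Big)\lambda_d(A_r\setminus G).
\]
\end{lem}

\begin{proof}
Let $s,t>0$ and $\beta:=s/(s+t)$. For a $C^1$ function $\psi\geq0$ put $\psi_t(y):=\max_{k\in K}\psi(y+tk)$. By \eqref{eq:ray}, $T_\beta$ maps $A_{s+t}\cap\{\psi>\xi\}$ into $A_s\cap\{\psi_t>\xi\}$. Lemma~\ref{lem:contr} and integration over $\xi$ give $\beta^d\int_{A_{s+t}}\psi\,d\lambda_d\leq\int_{A_s}\psi_t\,d\lambda_d$. Equality holds at $t=0$. Comparing right derivatives there, we get from Lemma~\ref{lem:layer}(a)
\begin{equation}\label{eq:trace}
P_K(A_s,\psi)\leq\int_{A_s}\Big(h(\nabla\psi)+\frac ds\,\psi\Big)\,d\lambda_d.
\end{equation}
We may assume that $f$ is smooth. Let $s>r$ and $g_\eta:=1_G*\varphi_\eta$, where $\varphi_\eta$ is an even mollifier and $\eta$ is so small that $g_\eta=0$ on $\bd A_s$. For $\psi:=f(1-g_\eta)$ we have
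\[
h(\nabla\psi)\leq(1-g_\eta)R\Lip f+f\,h(-\nabla g_\eta).
\]
The field $-\nabla g_\eta$ is the convolution of $\varphi_\eta$ with $\nu_G\,\Ha(\bd^*G\cap\cdot)$. As $h$ is sublinear, $\int f\,h(-\nabla g_\eta)\,d\lambda_d\leq P_K(G,f*\varphi_\eta)$. Insert this in \eqref{eq:trace}, let $\eta\to0$, and then let $s\downarrow r$ using Theorem~\ref{thm:normals}.
\end{proof}

For $K=\BB$ this is all that is needed. For other bodies we must pass from $P_K$ to the Euclidean perimeter. We do so by approximating $K$ with a body that has a ball as a Minkowski summand.

Write $\Delta(p,q):=h(p)+h(q)-h(p+q)$. For $\alpha\in[0,\pi/2]$, let $\chi(\alpha)$ be the minimum of $\Delta(p,q)$ over all unit vectors $p,q$ at angle $2\alpha$. Given $\eps>0$, let $\alpha_0>0$ be the largest $\alpha$ with $\chi(\alpha)\leq\eps$. Then $\omega_K(\eps)=4\sin^2\alpha_0$. We need the following variant of an inequality of Figiel \cite{Fi76} for moduli of convexity:
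\begin{equation}\label{eq:figiel}
\chi(n\alpha)\geq\tfrac2\pi n^2\chi(\alpha),\qquad n\in\mathbb N,\ 0<n\alpha\leq\pi/2.
\end{equation}
To see it, let $p_{-n},\dots,p_n$ be unit vectors on a great circle with consecutive angles $\alpha$. We have $p_{j-1}+p_{j+1}=2\cos(\alpha)p_j$ and $p_{-n}+p_n=2\cos(n\alpha)p_0$. Comparing the coefficients of each $h(p_j)$, one finds
\[
\Delta(p_{-n},p_n)=\sum_{|j|<n}\frac{\sin((n-|j|)\alpha)}{\sin\alpha}\,\Delta(p_{j-1},p_{j+1}).
\]
The weights are at least $\frac2\pi(n-|j|)$, and $\sum_{|j|<n}(n-|j|)=n^2$. This proves \eqref{eq:figiel}.

\begin{lem}\label{lem:summand}
Let $0<\eps\leq R$. Then $\omega_K(\eps)\geq\eps/(12R)$, so that
\[
\tau:=\frac{\rho\,\eps}{24R\,\omega_K(\eps)}\leq\frac\rho2.
\]
There is a convex body $L\supset\frac\rho2\BB$ such that $\widetilde K:=L+\tau\BB$ satisfies
\[
\rho\BB\subset\widetilde K\subset K\subset(1+2\eps/\rho)\widetilde K.
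\]
\end{lem}

\begin{proof}
Write $\omega:=\omega_K(\eps)$. If $\alpha>2\alpha_0$, then $n:=\lceil\alpha/(2\alpha_0)\rceil$ satisfies $\alpha/n>\alpha_0$, and \eqref{eq:figiel} gives $\chi(\alpha)\geq\alpha^2\eps/(2\pi\alpha_0^2)$. Since $\alpha_0^2\leq\pi^2\omega/16$, we obtain
\[
2\alpha^2\leq8\omega\big(1+\chi(\alpha)/\eps\big)\qquad\text{for all }\alpha\in[0,\pi/2].
\]
Let $p,q$ be vectors at angle $2\alpha$ with $0<|p|\leq|q|$. From $|p+q|\geq|q|+|p|\cos2\alpha$ we get $|p|+|q|-|p+q|\leq2|p|\alpha^2$. Sublinearity of $h$ gives $\Delta(p,q)\geq\Delta(p,|p|q/|q|)\geq|p|\chi(\alpha)$. Hence, for all $p,q\in\R^d$,
\begin{equation}\label{eq:defect}
|p|+|q|-|p+q|\leq8\omega\big(\min\{|p|,|q|\}+\Delta(p,q)/\eps\big).
\end{equation}
For $q=-p\in\Sph$ this yields $2\leq24R\omega/\eps$, which is the first assertion.

Put $g:=h-\tau|\cdot|$, so that $g\geq(\rho-\tau)|\cdot|\geq\frac\rho2|\cdot|$. Since $8\omega\tau\leq\eps$, inequality \eqref{eq:defect} implies $g(p+q)\leq g(p)+g(q)+\eps|q|$. By induction,
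\[
g\Big(\sum_ip_i\Big)\leq(1+2\eps/\rho)\sum_ig(p_i)
\]
for every finite family of vectors. The function $v\mapsto\inf\{\sum_ig(p_i):\sum_ip_i=v\}$ is sublinear, so it is the support function of a convex body $L$. It satisfies $(\rho-\tau)|\cdot|\leq h_L\leq g\leq(1+2\eps/\rho)h_L$, and all the inclusions follow.
\end{proof}

\begin{prop}\label{prop:almost}
Let $\diam A\leq D'$, $r\in J$ and $\eps>0$. If $G\subset A_r$ has finite perimeter, $0\leq f\leq1$ and $\Lip f\leq1$, then
\[
P(A_r,f)\leq P(G,f)+C\,\omega_K(\eps)\big(1+\lambda_d(A_r\setminus G)/\eps\big).
\]
\end{prop}

\begin{proof}
If $\eps>R$, then $\omega_K(\eps)\geq1/12$ and the claim follows from \eqref{eq:bound}. Let $\eps\leq R$, take $\tau$, $L$ and $\widetilde K$ from Lemma~\ref{lem:summand}, and write $F:=A_r$.

Suppose first that $A$ lies in a ball of radius $r\rho/2$, which we may take to be centred at $0$. Put
\[
E:=A+r\INt\widetilde K,\qquad\kappa:=1+4\eps/\rho.
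\]
For $a\in A$ we have $-a\in\frac r2\widetilde K$, so $a+r\widetilde K\supset\frac r2\widetilde K$. By convexity,
\[
\kappa(a+r\widetilde K)\supset a+r\widetilde K+(\kappa-1)\tfrac r2\widetilde K\supset a+rK.
\]
Thus $E\subset F\subset\kappa E$, and $\lambda_d(\kappa E\setminus E)=(\kappa^d-1)\lambda_d(E)\leq C\eps$. Moreover,
\[
\kappa E=\kappa(A+r\tau\BB)+\kappa r\INt L=\kappa(A+rL)+\kappa r\tau\INt\BB
\]
is a parallel set with respect to both $L$ and $\BB$. Lemma~\ref{lem:inward}, applied with the bodies $K$ and $L$, gives
\[
P_K(F)\leq P_K(E)+C\eps\leq P_{\widetilde K}(\kappa E)+C\eps,\qquad P_L(\kappa E)\leq P_L(F)+C\eps.
\]
Here we also used $h_K\leq\kappa^{d-1}h_{\widetilde K}$. Since $h_L+\tau=h_{\widetilde K}\leq h_K$ on $\Sph$, we conclude that
\begin{equation}\label{eq:total}
\tau P(F)\leq P_K(F)-P_L(F)\leq\tau P(\kappa E)+C\eps.
\end{equation}
Next apply Lemma~\ref{lem:inward} twice with the body $\BB$ and the radius $\kappa r\tau$:
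\begin{align*}
P(\kappa E,1-f)&\leq P(F,1-f)+C\eps/\tau,\\
P(\kappa E,f)&\leq P(G,f)+C\big(\eps+\lambda_d(F\setminus G)\big)/\tau.
\end{align*}
Adding these inequalities and using \eqref{eq:total}, we arrive at
\[
P(F,f)\leq P(G,f)+C\big(\eps+\lambda_d(F\setminus G)\big)/\tau.
\]
By the definition of $\tau$, this is the assertion.

In general, $A$ is the union of $n\leq C$ nonempty compact sets $A^i$, each lying in a ball of radius $r\rho/2$. Put $F_i:=(A^i)_r$, $G_0:=G$ and $G_i:=G_{i-1}\cup F_i$, so that $G_n=F$. The perimeter is submodular in every open set \cite[Proposition~3.38]{AFP}. Applying this in the sets $\{f>\xi\}$ and integrating over $\xi$, we get
\[
P(G_i,f)-P(G_{i-1},f)\leq P(F_i,f)-P(F_i\cap G_{i-1},f).
\]
The first part of the proof bounds the right-hand side, and $F_i\setminus G_{i-1}\subset F\setminus G$. Summation over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
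We may assume $\eps>0$. We have $\diam B\leq D'$ and
\[
A_{r_0-\eps-t}\subset B_{r-t}\subset A_{r_0+\eps-t},\qquad0\leq t\leq r_1/4.
\]
The volumes of these three sets differ by at most $C\eps$. For $0\leq f\leq1$ with $\Lip f\leq1$, Proposition~\ref{prop:almost} therefore gives
\[
P(A_{r_0+\eps-t},f)-C\omega_K(\eps)\leq P(B_{r-t},f)\leq P(A_{r_0-\eps-t},f)+C\omega_K(\eps).
\]
For $t=0$ this is a statement about the measures $S^+$. By Theorem~\ref{thm:normals}, letting $t\downarrow0$ yields the same statement for the measures $S^-$. Averaging as in \eqref{eq:mean}, we obtain
\begin{align*}
\int f\,dS_A(r_0+\eps,\cdot)-C\omega_K(\eps)&\leq\int f\,dS_B(r,\cdot)\\
&\leq\int f\,dS_A(r_0-\eps,\cdot)+C\omega_K(\eps).
\end{align*}
Now let $|f|\leq1$ and $\Lip f\leq1$. Use the upper bound for the positive part of $f$ and the lower bound for its negative part. This shows that $\|S_B(r,\cdot)-S_A(r_0,\cdot)\|$ is at most
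\[
\|S_A(r_0-\eps,\cdot)-S_A(r_0,\cdot)\|+\|S_A(r_0,\cdot)-S_A(r_0+\eps,\cdot)\|+C\omega_K(\eps).
\]
By \eqref{eq:radial}, the two norms add up to at most $S_A(r_0-\eps)-S_A(r_0+\eps)+C\eps$. Since $\eps\leq C\omega_K(\eps)$ by Lemma~\ref{lem:summand} and the monotonicity of $\omega_K$, this proves \eqref{eq:main}. The case $B=A$ was settled after \eqref{eq:radial}, and the case $K=\BB$ follows from $\omega_\BB(\eps)\leq4\eps$.
\end{proof}

\section{Optimality of the estimate}\label{s:sharp}

The idea is to replace a flat face of $A$ by a zigzag whose slope is small enough for the oscillation to survive dilation by $rK$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $n\geq2$ be the least integer with $n^2\geq3r_2/\rho$. Let $\eps\leq R$, let $\alpha_0$ be as in Section~\ref{s:main}, and put $\alpha:=\alpha_0/n$ and $\theta:=\tan\alpha$. Then $\omega_K(\eps)/(4n^2)\leq\theta^2\leq1$. Choose orthonormal coordinates in which the minimum $\chi(\alpha)$ is attained at the vectors $\cos\alpha\,(e_d\pm\theta e_1)$. By \eqref{eq:figiel},
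\[
\Delta_0:=h(e_d+\theta e_1)+h(e_d-\theta e_1)-2h(e_d)=\frac{\chi(\alpha)}{\cos\alpha}\leq\frac{3\eps}{n^2}.
\]
Set $\eta:=\rho\eps$ and $\ell:=\eta/\theta$. Then $r_2\Delta_0\leq\eta$. By Lemma~\ref{lem:summand}, $\ell\leq2n\rho\sqrt{12R\eps}$, so $\eta\leq\ell\leq1$ if $\eps_0$ is small enough.

Let $w(\xi):=\theta\dist(\xi,2\ell\mathbb Z)\in[0,\eta]$ and $Z:=[-1,1]^{d-1}\times[0,1+r_2R]$. Let $Q$ be the smallest closed ball centred at $0$ that contains $Z+(2+r_2R)\BB$. Define
\[
A:=\{x\in Q:x_d\leq0\},\qquad B:=\{x\in Q:x_d\leq w(x_1)\}.
\]
Then $A\subset B\subset A+\eta\BB$, so $d_K(A,B)\leq\eps$.

Let $0<r\leq r_2$. Within $Z+2\INt\BB$, the set $A_r$ is given by $x_d<rh(e_d)$, and the set $B_r$ by $x_d<W(x_1)$, where
\[
W(\xi):=\max_{k\in rK}\big(w(\xi-k_1)+k_d\big).
\]
The function $W$ is Lipschitz and $2\ell$-periodic, with $W\geq rh(e_d)$ and $\max W=rh(e_d)+\eta$. From $w(\xi)\leq\theta|\xi|$ we get
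\[
W(\xi)\leq\max\{\theta\xi+rh(e_d-\theta e_1),\ -\theta\xi+rh(e_d+\theta e_1)\}.
\]
Choosing $\xi$ so that the two entries agree, we see that
\[
\min W\leq rh(e_d)+r\Delta_0/2\leq\max W-\eta/2.
\]
So the mean of $|W'|$ over a period is at least $\eta/(2\ell)=\theta/2$. By Jensen's inequality, the mean of $\sqrt{1+W'^2}-1$ is at least $\sqrt{1+\theta^2/4}-1\geq\theta^2/9$.

Take the test function $f(x):=\max\{0,1-\dist(x,Z)\}$. For $0\leq x_d\leq1+r_2R$ it depends only on $x'=(x_1,\dots,x_{d-1})$. The interval $[-1,1]$ contains full periods of $W$ of total length at least $1$. Therefore
\begin{align*}
\|S_B(r,\cdot)-S_A(r,\cdot)\|&\geq\int_{\R^{d-1}}f(x',0)\Big(\sqrt{1+W'(x_1)^2}-1\Big)\,dx'\\
&\geq\frac{\theta^2}9\geq\frac{\omega_K(\eps)}{36n^2}.
\end{align*}

(ii) For smooth $K$ we have $\omega_K(\eps)\to0$, and the assertion follows from Theorems~\ref{thm:main} and~\ref{thm:limits}. If $K$ is not smooth, some normal cone of $K$ has dimension at least two. So there are fixed coordinates and a fixed $\theta\in(0,1]$ with $\Delta_0=0$. The construction above, with $r_2=r_0$, then works for every $\eta\in(0,\theta]$ with one and the same set $A$. It produces sets $B\to A$ with $\|S_B(r_0,\cdot)-S_A(r_0,\cdot)\|\geq\theta^2/9$.
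\end{proof}

\begin{ex}
The rate in \eqref{eq:int} is linear exactly when some ball is a Minkowski summand of $K$. Indeed, $K=L+\tau\BB$ implies $\omega_K(\eps)\leq\omega_\BB(\eps/\tau)\leq4\eps/\tau$. Conversely, if $\omega_K(\eps)=O(\eps)$, then $\tau$ in Lemma~\ref{lem:summand} stays bounded away from $0$ as $\eps\to0$, and Blaschke's selection theorem yields such a decomposition.

If $K$ is the unit ball of the $\ell_p$-norm with $1<p\leq2$, then $h$ is the dual norm, whose modulus of convexity has exact power type $p/(p-1)$. Hence $\chi(\alpha)$ is of order $\alpha^{p/(p-1)}$ and $\omega_K(\eps)$ is of order $\eps^{2-2/p}$. So every exponent in $(0,1]$ occurs as the optimal stability exponent for some $K$.
\end{ex}

\end{document}
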